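# Nonlinear adiabatic evolution of 1D shape resonances: rate equations and population inversion

Claude

*Autonomous unpublished manuscript*

**Abstract.** The time-dependent open Schrödinger–Poisson system is studied for a quantum well with an arbitrary number of levels in a semiclassical island. As long as the occupation numbers decrease with the energy, they obey a closed system of rate equations. There is no bound on the length of the time interval, and the error in each equation is exponentially small compared with the width of the corresponding resonance. The ordering condition cannot be dropped: steady states with inverted populations are unstable on a polynomial time scale. Both results come from the Landau damping of the oscillating dipole of the well by the electrons of the leads. The Hamiltonian is the physical self-adjoint one and the nonlinear potential is of order one.

## 1 Introduction

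The charge stored in a resonant tunneling diode modifies the potential which stores it. Jona-Lasinio, Presilla and Sjöstrand [JPS][PS] proposed to describe this feedback with a few resonant states, and differential equations for the charge were formally derived in [PS]. For steady states, a finite dimensional reduction was justified by Bonnaillie-Noël, Nier and Patel [BNP].

The dynamical problem, set up in [Ni], motivates the work of Faraj, Mantile and Nier [FMN1]. They prove a linear adiabatic theorem for shape resonances after adding artificial interface conditions. Hitrik, Mantile and Sjöstrand [HMS] later avoided this modification. Other linear results are in [Pe][AF][EH], and the charge in an explicit linear model is computed in [FMN2]. In all these adiabatic theorems the slowly varying potential is given in advance.

This article treats the nonlinear problem. For a well with $N$ levels $\lambda_1<\dots<\lambda_N$ between two leads $\alpha=a,b$ with energy distributions $f_\alpha$, the expected model for the occupation numbers is

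$$\dot n_j=\sum_{\alpha=a,b}\Gamma_{j\alpha}\,\big(f_\alpha(\lambda_j)-n_j\big),\qquad j=1,\dots,N. \tag{1.1}$$

The levels $\lambda_j$ and the partial widths $\Gamma_{j\alpha}=e^{-(2S_{j\alpha}+o(1))/h}$ depend on $n$ through the Poisson potential. Two difficulties appear as soon as $N\ge2$.

- The self-consistent potential need not be slow. A coherence between two levels makes it oscillate at the frequency $\lambda_l-\lambda_j$, and this oscillation acts back on the coherence. Tunneling is far too weak to control this loop.
- The widths lie on different exponential scales. An error which is harmless for the upper level may exceed all the terms of the equation for the lower one.

The loop turns out to be controlled by the electrons of the leads. They penetrate the barrier over a distance $\mathcal O(h)$, feel the field of the oscillating dipole and absorb its energy. This damps the coherence between the levels $j<l$ if $n_j>n_l$. If $n_j<n_l$, it amplifies the coherence at a rate at least $ch^4$. We obtain the following alternative.

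- While $n_1>\dots>n_N$, the system (1.1) holds, with an error $\mathcal O(e^{-c/h}(\Gamma_{ja}+\Gamma_{jb}))$ in the $j$-th equation. No restriction is put on the time or on the ratios of the widths (Theorem 6.1 and Corollary 6.2).
- Near a steady state with inverted populations, (1.1) fails. For any $M$, a perturbation of size $e^{-M/h}$ changes an occupation number by a fixed power of $h$ within a time $\mathcal O(h^{-5})$ (Theorem 7.1).

We consider one well, whose levels stay above the band edges of the leads. The evolution which follows the onset of the instability is not described.

The instability is not visible in the reduction of [PS], where the Poisson potential is replaced by a fixed profile times the total charge. That inversion can destabilize intersubband plasma oscillations is known in physics, see [BK]. Our stability criterion is of Penrose type, as in [LS], and the damping is computed by a golden rule in the spirit of [SW]. The nonlinear adiabatic theorems of [FJ][BS] concern a single wave function in a closed system. The convergence to a steady state in [CM] concerns a discrete open system with a weak interaction.

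The article is organized as follows.

- The model is specified in Section 2.
- Section 3 contains the resolvent estimates for frozen potentials.
- Section 4 develops the linear adiabatic theory, to all orders and uniformly in time.
- The Landau damping is computed in Section 5.
- The nonlinear adiabatic theorem is stated and proved in Section 6.
- The instability is proved in Section 7.
- The appendix gathers three lemmas on time-dependent kernels.

## 2 The open Schrödinger–Poisson system

### 2.1 The model

The scaling is that of [BNP][FMN1]. Fix $a<x_0<b$, set $y=(x-x_0)/h$ and let $I=(y_a,y_b)$ be the image of $(a,b)$. Potentials are normed in $H^1(a,b)$ as functions of $x$. Wave functions and densities are functions of $y$. We write $X=L^2(I)$, and $\mathcal H=H^1_0(a,b)$ with $\langle u,v\rangle=\int\overline{u'}v'\,dx$. The Hamiltonian with barrier $U$ is

$$H_U=-\partial_y^2+B_a1_{y<y_a}+(U-w(y))1_I+B_b1_{y>y_b}.$$

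Fix $\max(B_a,B_b)<\Lambda_-<\Lambda_+<V_*$ and set $J=[\Lambda_-,\Lambda_+]$. The following data do not depend on $h$.

**(H1)** The external barrier $V\in C_b^\infty(\mathbb R;W^{1,\infty}(a,b))$ is constant for $s\le0$. Each $V(s)$ is concave, for instance affine, and $V(s)\ge V_*$.

**(H2)** The functions $f_\alpha\in C^\infty([B_\alpha,\infty))$ are nonincreasing, vanish on $[\Lambda_+,\infty)$, and are not both zero.

**(H3)** The well $w\ge0$ is bounded and compactly supported. The operator $-\partial_y^2-w$ has eigenvalues $e_1<\dots<e_N<0$, with real normalized eigenfunctions $\varphi_j$, and has no nonzero bounded solution at energy $0$. The numbers $e_l-e_j$, $j<l$, are distinct, and $d_{jl}=\int y\varphi_j\varphi_l\,dy\neq0$ for $j<l$.

The last two conditions are automatic for $N\le2$, since $\varphi_1\varphi_2$ has mean zero and changes sign once.

Let $k_\alpha(E)=\sqrt{E-B_\alpha}$, with $\operatorname{Im}k_\alpha\ge0$ for $\operatorname{Im}E\ge0$, continued across $(B_\alpha,\infty)$. Let $U(t)$ be continuous, and constant for $t\le0$. For $k>0$ and $E=B_\alpha+k^2$, let $\psi=\psi_{\alpha,E}$ solve $i\partial_t\psi=H_{U(t)}\psi$ and coincide for $t\le0$ with the stationary scattering wave whose incoming part is $e^{-iEt-ik|y-y_\alpha|}$ in the lead $\alpha$. The density and the Poisson potential are

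$$\varrho=\int|\psi|^2d\mu:=\sum_\alpha\int_0^\infty|\psi_{\alpha,E}|^2f_\alpha(E)\frac{dk}{2\pi},\qquad \mathcal N(U)=G\varrho:=\int_IG(\cdot,x_0+hy)\varrho(y)\,dy,$$

where $G$ is the Dirichlet Green function of $-\partial_x^2$ on $(a,b)$. Thus $\langle v,G\varrho\rangle_{\mathcal H}=\int_I\bar v\varrho\,dy$. The system is

$$U(t)=V(\varepsilon t)+\mathcal N(U)(t)+\eta(t). \tag{2.1}$$

The real perturbation $\eta\in C(\mathbb R;\mathcal H)$ vanishes for $t\le0$ and may be zero. For $t\le0$ the solution is a steady state.

Steady states exist and have bounded charge. Indeed, for a constant $U\ge V_*$, integration by parts gives $(V_*-\Lambda_+)\|\psi\|_X^2\le C+\int w|\psi|^2$. Since $H_U\ge-\partial_y^2-C$, the spectral projector $1_{H_U\le\Lambda_+}$ has a bounded kernel. Hence $\int_I\varrho\le C\max_\alpha\|f_\alpha\|_\infty$ and Schauder's theorem applies. By Duhamel's formula and Picard iteration, each steady state extends to a unique solution of (2.1), which exists as long as $U$ is bounded.

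### 2.2 Admissible solutions

Let $\lambda_j,\Phi_j$ be the eigenvalues and real normalized eigenfunctions of $-\partial_y^2+U-w$ on $I$ with Dirichlet conditions. The *occupation numbers* are

$$q_j(t)=\int|\langle\Phi_j(t),\psi(t)\rangle_X|^2d\mu,\qquad 1\le j\le N.$$

**Definition 2.1.** Fix $c_0>0$. A solution is *admissible* at time $t$ if $e_j+U(t,x_0)\in J$ for all $j$, $\sum_jq_j(t)\ge c_0$, and $\int_I\varrho(t)\le1/c_0$.

For an admissible solution, the exponential decay of $\Phi_j$ gives a fixed $r_0$, with $\operatorname{supp}w\subset[-r_0,r_0]$, such that the charge in $[-r_0,r_0]$ is at least $c_0/4$. The function $U^c=U-\eta\ge V_*$ is then concave and uniformly bounded in $W^{1,\infty}$, and

$$\partial_xU^c\ge c_0/8\ \text{ on }\{y<-r_0\},\qquad\text{or}\qquad\partial_xU^c\le-c_0/8\ \text{ on }\{y>r_0\}. \tag{2.2}$$

Let $\mathcal U$ be the set of real $U$ within distance $h^4$ of a function with these properties, and such that $\operatorname{dist}(e_j+U(x_0),J)\le h$. Let $\mathcal U_+$ be its neighborhood of small fixed radius in $H^1(a,b)$.

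Powers of $h$ will be gained from the inequalities

$$|v-v(x_0)|\le(h|y|)^{1/2}\|v\|,\qquad|v|\le(h|y-y_\alpha|)^{1/2}\|v\|,\qquad v\in\mathcal H. \tag{2.3}$$

**Notations.** We write $A\simeq B$ for $A-B=\mathcal O(e^{-\kappa_0/h})$. The constant $\kappa_0>0$ depends only on the data and on $c_0$, and is decreased finitely many times. As in [FMN1], $\widetilde{\mathcal O}(g)$ means $\mathcal O(e^{\sigma/h}g)$ for every $\sigma>0$. Finally $D=i\partial_t$.

## 3 Resolvent estimates for frozen potentials

Let $\boldsymbol\delta_\alpha$ be the Dirac mass at $y_\alpha$. The outgoing problem on $I$ is the operator $P(E)$ with bilinear form

$$\int_I\big((E-U+w)uv-u'v'\big)dy+i\sum_\alpha k_\alpha(E)(uv)(y_\alpha).$$

Its inverse $R(E)$ has a symmetric kernel and equals $1_I(E-H_U)^{-1}1_I$ for $\operatorname{Im}E>0$. The stationary scattering waves are $2ikR(E)\boldsymbol\delta_\alpha$ on $I$. For real $E$,

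$$\operatorname{Im}\langle F,R(E)F\rangle=-\sum_{\alpha:\,B_\alpha<E}k_\alpha\,|(R(E)F)(y_\alpha)|^2. \tag{3.1}$$

The Dirichlet resolvent is $R_D(E)$. A tilde refers to the filled well $w=0$, as in $\tilde R,\tilde\psi,\tilde\varrho$.

Let $A$ be the exterior complex scaling [Si] of $H_U$ with angle $\pi/4$. It acts as $i\partial_y^2+B_\alpha$ in the leads, on continuous functions with $u'_{\rm int}=e^{-i\pi/4}u'_{\rm ext}$ at $y_\alpha$. It is symmetric for the bilinear form

$$(u,v)=\int_Iuv+e^{i\pi/4}\int_{\mathbb R\setminus I}uv.$$

We let it act in $\mathcal Z=e^{-\kappa\operatorname{dist}(y,I)}L^2(\mathbb R)$, with $\kappa>0$ small.

### 3.1 Energies below the barrier

Fix $\Lambda\in(\Lambda_+,V_*)$, a compact interval $J_1\subset(\max B_\alpha,\Lambda)$ containing $J$ in its interior, and a thin complex neighborhood $\Omega$ of $J_1$. The next lemma is a variant of the standard estimates in [BNP][FMN1].

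**Lemma 3.1.** *The following holds uniformly for $U\in\mathcal U_+$ and $E\in(-\infty,\Lambda]\cup\Omega$.*

**i)** *The Dirichlet eigenvalues below $\Lambda+c$ are $\lambda_j=e_j+U(x_0)+o(1)$, $j\le N$. Moreover $\Phi_j\to\varphi_j$, $|\Phi_j|\le Ce^{-\kappa|y|}$, and $|\tilde\psi_{\alpha,E}|\le Ce^{-\kappa|y-y_\alpha|}$ on $I$.*

**ii)** *In $\Omega$, $A$ has exactly $N$ eigenvalues $z_j^0\simeq\lambda_j$. They are simple, with eigenfunctions $\phi_j^0\simeq\Phi_j$ normalized by $(\phi_j^0,\phi_j^0)=1$. The resolvent of $A$ minus its polar part is bounded in $\Omega$. If $\flat$ denotes the removal of the $N$ poles, the kernel of $R^\flat$ is bounded and*

$$R^\flat(E):=R(E)-\sum_j\frac{\phi_j^0\otimes\phi_j^0}{E-z_j^0}\simeq R_D^\flat(E)+\tilde R(E)-\tilde R_D(E). \tag{3.2}$$

*Thus $R^\flat F\simeq R_D^\flat F$ if $F$ decays exponentially away from the well, and $R^\flat F\simeq\tilde RF$ if $F$ decays exponentially away from $\partial I$. These estimates can be differentiated with respect to $U$.*

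**iii)** *Let $\mathsf d_j(y)=|\int_0^y\sqrt{U-\lambda_j}\,dy'|$, extended by constants outside $I$, and let $S_{j\alpha}=h\mathsf d_j(y_\alpha)$. For every $\sigma\in(0,1)$, both $\phi_j^0$ and the reduced resolvent of $A$ at $z_j^0$ are bounded in $e^{-(1-\sigma)\mathsf d_j}\mathcal Z$. The partial widths satisfy*

$$\Gamma_{j\alpha}:=2\operatorname{Re}k_\alpha(z_j^0)\,\frac{|\phi_j^0(y_\alpha)|^2}{\|\phi_j^0\|_X^2}=e^{-(2S_{j\alpha}+o(1))/h},\qquad d_U\log\Gamma_{j\alpha}=\widetilde{\mathcal O}(1), \tag{3.3}$$

*and $\Gamma_j:=\Gamma_{ja}+\Gamma_{jb}=-2\operatorname{Im}z_j^0$.*

**Proof:** For a real weight $\theta$ and $u_\theta=e^\theta u$, the Agmon identity reads

$$-\operatorname{Re}\langle e^{2\theta}u,\tilde P(E)u\rangle=\|u_\theta'\|^2+\int(U-\operatorname{Re}E-\theta'^2)|u_\theta|^2+\sum_\alpha\operatorname{Im}k_\alpha|u_\theta(y_\alpha)|^2. \tag{3.4}$$

The right-hand side controls $\|u_\theta\|_{H^1}^2$ when $\Omega$ is thin and $|\theta'|\le\kappa$. So the kernels of $\tilde R$ and $\tilde R_D$ are $\mathcal O(e^{-\kappa|y-y'|})$, and their difference decays exponentially away from $\partial I$ in both variables. Solving explicitly in the leads bounds the resolvent of $\tilde A$ in $\Omega$. Since $U-U(x_0)\to0$ on $|y|\le h^{-1/2}$, the IMS formula and $\Phi_j=-\tilde R_D(\lambda_j)w\Phi_j$ give i).

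Next use

$$R=\tilde R-\tilde Rw^{1/2}\big(1+w^{1/2}\tilde Rw^{1/2}\big)^{-1}w^{1/2}\tilde R$$

and the same formula for $R_D$ and for $A$. Outside small fixed discs around the $\lambda_j$, the middle factor for $R_D$ equals $1-w^{1/2}R_Dw^{1/2}$ and is bounded. There, $R-\tilde R\simeq R_D-\tilde R_D$, and likewise for $A$. Contour integration compares the Riesz projectors, and the maximum principle extends (3.2) inside the discs. The estimates persist for small complex perturbations of $U$, so Cauchy's inequalities give the derivatives. This proves ii).

For iii), take $E=z_j^0$ and $\theta=(1-\sigma)\mathsf d_j$ in (3.4). Treat $wu$ as a compactly supported source, bounded by ii). This gives the weighted bound for $\phi_j^0$, then for the reduced resolvent, and hence for $d_U\phi_j^0$.

For the lower bound, put $\varkappa=\sqrt{U-\lambda_j}$. Outside the well, the logarithmic derivative of $|(\phi_j^0)'|^2+\varkappa^2|\phi_j^0|^2$ has modulus at most $2\varkappa+2|\varkappa'|/\varkappa+\mathcal O(e^{-\kappa_0/h})$. Integration from $\pm r_0$ and the outgoing condition give $|\phi_j^0(y_\alpha)|\ge ce^{-S_{j\alpha}/h}$. This yields (3.3). The last identity is Green's formula. ∎

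The potential associated with bounded occupation numbers $n\in\mathbb R_+^N$ is defined through

$$\mathcal M(U,n)=G\Big(\sum_jn_j\Phi_j^2+\tilde\varrho\Big),\qquad U^0(s,n)=V(s)+\Big(\sum_jn_j\Big)G(\cdot,x_0).$$

**Lemma 3.2.** *On $\mathcal U_+$, the map $\mathcal M$ has bounded derivatives of all orders, $\mathcal M=(\sum n_j)G(\cdot,x_0)+\mathcal O(h^{1/2})$, and $\|d_U\mathcal M\|_{\mathcal H\to\mathcal H}=\mathcal O(h)$. If $U^0(s,n)$ is close enough to $\mathcal U$, the equation*

$$U=V(s)+\mathcal M(U,n) \tag{3.5}$$

*has a unique solution $U^h(s,n)$ in a small fixed ball of $U^0(s,n)+\mathcal H$.*

**Proof:** For real $u,v\in\mathcal H$,

$$\langle u,d_U\mathcal M\,v\rangle=2\sum_jn_j\langle u\Phi_j,R_{D,j}\,v\Phi_j\rangle+2\operatorname{Re}\int\langle u\tilde\psi,\tilde R(E)v\tilde\psi\rangle d\mu,$$

where $R_{D,j}$ is the reduced Dirichlet resolvent at $\lambda_j$. It annihilates $\Phi_j$, so $u(x_0)$ and $v(x_0)$ may be subtracted in the first sum. The estimates follow from (2.3) and Lemma 3.1. The right-hand side of (3.5) is therefore a contraction of the ball. ∎

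### 3.2 All energies and local decay

An oscillating potential can send electrons above the barrier. At these energies we need a resolvent bound which is $o(h^{-1})$. Set $\mathsf m(y)=1+\operatorname{dist}(y,\{y_a,0,y_b\})$. The function $R^\flat$ is the Fourier–Laplace transform of

$$\mathsf K_U^\flat(\tau)=-i\Big(1_Ie^{-i\tau H_U}1_I-\sum_je^{-iz_j^0\tau}\phi_j^0\otimes\phi_j^0\Big),\qquad\tau\ge0.$$

**Proposition 3.3.** *For $U\in\mathcal U$ and $\operatorname{Im}E\ge0$,*

$$|R^\flat(E;y,y')|\le Ch^{-2/3}\mathsf m(y)\mathsf m(y'),\qquad R^\flat(E)\Phi_j\simeq0. \tag{3.6}$$

*For real $E$ and $\nu=1,2$,*

$$|\partial_E^\nu R^\flat(E;y,y')|\le h^{-C}\sum_\alpha|E-B_\alpha|^{\frac12-\nu},\qquad\|\mathsf K_U^\flat(\tau)\|\le h^{-C}\langle\tau\rangle^{-3/2}. \tag{3.7}$$

**Proof: a)** We prove the kernel bound for $R(E)$ when $E\ge\Lambda$. It is stable under perturbations of $U$ of size $h^4$, because $\int\mathsf m^2=\mathcal O(h^{-3})$. By (2.2) and symmetry, we may thus assume that $U$ is concave with $U'=\partial_yU\ge ch$ on $(y_a,-r_0)$. Let $u=R(E)F$. As usual in one dimension (see [DS]), consider

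$$\mathcal F=|u'|^2+(E-U)|u|^2,\qquad\mathcal F'=-U'|u|^2+2\operatorname{Re}\big(\overline{u'}(F-wu)\big). \tag{3.8}$$

If $E\ge\max U+1$, Gronwall's lemma gives $\sup\mathcal F\le C(\mathcal F(y_a)+\|F\|_1^2)$. By (3.1), $\mathcal F(y_a)\le C\|F\|_1\sup\mathcal F^{1/2}$. Hence $\|u\|_\infty\le C\|F\|_1$.

Now let $\Lambda\le E\le\max U+1$. Let $Z$ be the sum of $|u|+|u'|$ over the four points $y_a,\pm r_0,y_b$. We claim that

$$\|u'\|_\infty+\|u/\mathsf m\|_\infty\le C(Z+\|F\|_1). \tag{3.9}$$

It suffices to bound $u'$ outside $[-r_0,r_0]$. By concavity, $\{U\le E\}$ splits there into intervals where $U$ is monotone, with its minimum at one of the four points. By (3.8), $\mathcal F^{1/2}$ increases by at most $\|F\|_1$ from that point.

On an interval where $U>E$, take real and imaginary parts and subtract the solution $u_2$ with zero Dirichlet data. The maximum principle gives $\int(U-E)|u_2|\le\|F\|_1$, so $|u_2'|\le2\|F\|_1$. For the homogeneous remainder $u_1$, the product $u_1u_1'$ increases, so $|u_1'|$ is largest at an endpoint. This proves (3.9).

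If the kernel bound fails, there is a sequence $h\to0$ with $Z=1$ and $\int\mathsf m|F|=o(h^{2/3})$. By (3.1), the Cauchy data at $y_a$ and $y_b$ are $o(h^{1/3})$. A subsequence converges locally in $C^1$ to a nonzero solution of $(-\partial_y^2-w-e)u_\infty=0$, with bounded derivative and $e=\lim(E-U(x_0))>e_N$. Hence $e\ge0$. From (3.8),

$$\mathcal F(y)+ch\int_{y_a}^y|u|^2\le o(h^{2/3}),\qquad y\le-r_0. \tag{3.10}$$

Therefore $e=0$, and $u_\infty$ is a nonzero constant on $y\le-r_0$. Along a further subsequence, one of two cases occurs.

- If $E\ge U|_{y=-r_0}$, then $\mathcal F\ge|u'|^2$ on the left, so $|u'|=o(h^{1/3})$ there. Thus $|u|\ge c$ on an interval of length $h^{-1/3}$. This contradicts (3.10).
- If $E<U|_{y=-r_0}$, concavity gives $y_1\in[r_0,y_b]$ such that $U>E$ on $(r_0,y_1)$, while $U\le E$ and $U$ is nonincreasing on $(y_1,y_b)$. By (3.8), $u'=o(1)$ on $[y_1,y_b]$. On $(r_0,y_1)$ we have $|u|''\ge-|F|$. Hence $|u|'\le o(1)$ on $(r_0,y_b)$, and $u_\infty$ is bounded. This contradicts (H3).

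**b)** For $|E|\ge h^{-C}$, expand $R$ around the kernel $e^{ik_a|y-y'|}/(2ik_a)$. The perturbation is a measure of mass $\mathcal O(h^{-1})$. The Neumann series converges and gives $\partial_E^\nu R=\mathcal O(h^{-C}|E|^{-(1+\nu)/2})$.

Together with a), Lemma 3.1 and the maximum principle, this proves the first part of (3.6). The second part follows in the same way from $P(E)\Phi_j\simeq(E-\lambda_j)\Phi_j$, used first outside the discs around the levels.

For $|E|\le h^{-C}$, the derivatives are bounded through $\partial_ER=-R(1+i\sum k_\alpha'\boldsymbol\delta_\alpha)R$ outside these discs, and by Cauchy's inequality inside. This gives the first part of (3.7). It implies

$$\|\partial_ER^\flat(\cdot+\pi/\tau)-\partial_ER^\flat\|_{L^1(dE)}\le h^{-C}\tau^{-1/2}.$$

The left-hand side bounds $\|\tau\mathsf K_U^\flat(\tau)\|$ up to a constant. Finally, $\mathsf K_U^\flat$ is bounded by unitarity. ∎

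## 4 Linear adiabatic evolution

### 4.1 Slow potentials

Fix an integer $m\ge2$ and $\delta=e^{-\kappa_1/h}$ with $0<4\kappa_1\le\kappa_0$. Set

$$M_0=1,\qquad M_\nu=\delta^{1+\nu+\min(\nu,m)}\quad(\nu\ge1).$$

These weights are chosen so that the nonlinear problem closes. They satisfy

$$M_\nu M_{\nu'}\le\delta M_{\nu+\nu'}\quad(\nu,\nu'\ge1),\qquad\delta^3\le M_{\nu+1}/M_\nu\le\delta. \tag{4.1}$$

Write $u\in\mathcal S$ if $\sup_t\|\partial_t^\nu u\|=\widetilde{\mathcal O}(M_\nu)$ for all $\nu\ge0$. Write $u\in\mathcal S'$ if this holds with $M_{\nu+1}$. Then $\mathcal S$ is stable under products and under maps with $\widetilde{\mathcal O}(1)$ derivatives. The class $\mathcal S'$ is an ideal containing $\partial_t\mathcal S$. Its elements are $\widetilde{\mathcal O}(\delta^3)$, and $\delta^3\mathcal S\subset\mathcal S'\subset\delta\mathcal S$.

Let $\mathsf U(t,s)$ be the unitary propagator of $H_{U(t)}$. For $t\ge s$, define on $X$

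$$\mathsf K(t,s)=-i1_I\mathsf U(t,s)1_I,\qquad\mathsf C(t,s)=\int|\psi(t)\rangle\langle\psi(s)|d\mu,\qquad\tilde{\mathsf C}_U(\tau)=\int e^{-iE\tau}|\tilde\psi\rangle\langle\tilde\psi|d\mu.$$

The correlations $\mathsf C$ are estimated in trace norm. Frozen quantities are evaluated at $U(t)$.

**Proposition 4.1.** *Let $U\in\mathcal S$ take values in $\mathcal U$ and be constant for $t\le0$. For every $p$ there are $z_j\in\lambda_j+\mathcal S'$, $\phi_j\in\Phi_j+\mathcal S'$ and uniformly bounded $n_j\ge0$ with the following properties.*

**a)** *One has $-2\operatorname{Im}z_j=\Gamma_j(1+\widetilde{\mathcal O}(\delta^3))$, $\dot n_j\in\delta^4\mathcal S$, and*

$$\dot n_j=\sum_\alpha\Gamma_{j\alpha}(f_\alpha(\lambda_j)-n_j)+\widetilde{\mathcal O}(\delta^3\Gamma_j). \tag{4.2}$$

**b)** *In $L^1(I)$, $\ \varrho\in\sum_jn_j\Phi_j^2+\tilde\varrho+\delta^{1/4}\mathcal S+\mathcal O(\delta^p)$.*

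**c)** *With $g_j(t,s)=\exp(-i\int_s^tz_j)$,*

$$\begin{aligned}\mathsf K(t,s)&=-i\sum_jg_j(t,s)|\phi_j(t)\rangle\langle\xi_j^{\mathsf K}(s)|+\mathsf K^\flat(t,s),&\xi_j^{\mathsf K}&=\Phi_j+\widetilde{\mathcal O}(\delta^3),\\ \mathsf C(t,s)&=\sum_jg_j(t,s)|\phi_j(t)\rangle\langle\xi_j^{\mathsf C}(s)|+\mathsf C^\flat(t,s),&\xi_j^{\mathsf C}&=n_j\Phi_j+\widetilde{\mathcal O}(\delta^3).\end{aligned}$$

*The kernels $\mathsf K^\flat$ and $\mathsf C^\flat$ are $\widetilde{\mathcal O}(\langle t-s\rangle^{-5/4})$. For $t-s\le1/\delta$ they differ by $\widetilde{\mathcal O}(\delta^{1/4})$ from $\mathsf K^\flat_{U(t)}(t-s)$ and $\tilde{\mathsf C}_{U(t)}(t-s)$.*

**d)** *On the support of $\mu$, $\|\psi(t)\|_X\le e^{C/h}$. Also $\int_{-\infty}^t\|\mathsf K(t,s)\|ds\le e^{C/h}$. The constant $C$ does not depend on $m$.*

The rest of this section is the proof. Let $\mathcal R$ be the retarded operator with kernel $\mathsf K$. It inverts $\mathcal P=P_{U(t)}(D)$ and extends to boundary sources (Lemma A.1), with $\psi=\mathcal R(2ike^{-iEt}\boldsymbol\delta_\alpha)$.

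Call a kernel on $\mathbb R^2$ *tempered* if it is $\mathcal O(e^{C/h}\langle t-s\rangle^{-5/4})$ with $C$ independent of $m$ and $p$. Call it *negligible* if it is $\mathcal O(\delta^p\langle t-s\rangle^{-5/4})$. Every expansion below is stopped at a sufficiently high finite order, so factors $e^{C/h}$ are absorbed in negligible terms.

### 4.2 Frequencies near the resonances

We expand the resonant states to high order, as in [Ne][FMN1][HMS]. The scaled operator $A$ is used only algebraically, so its lack of accretivity plays no role.

Starting from $\phi=\phi_j^0$, iterate

$$z'=-(\phi_j^0,D\phi),\qquad\phi\longmapsto\phi_j^0+(A-z_j^0)_{\rm red}^{-1}(D+z')\phi.$$

The first correction lies in $\mathcal S'$ and each further one gains a factor $\delta$. Do the same with $-D$. We obtain $z_j,\phi_j,\phi_j^-$ such that, in $\mathcal Z$,

$$(D-A+z_j)\phi_j\in\delta^p\mathcal S,\qquad(-D-A+z_j)\phi_j^-\in\delta^p\mathcal S,\qquad\|\phi_j\|_X=(\phi_j^-,\phi_j)=1. \tag{4.3}$$

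The normalizations are achieved by scalar factors in $1+\mathcal S'$, which change the eigenvalues by logarithmic derivatives. Differentiating $(\phi_j^-,\phi_j)=1$ shows that the two eigenvalues then agree modulo $\delta^p\mathcal S$. For $j\ne l$ we have $(D-z_j+z_l)(\phi_j^-,\phi_l)\in\delta^p\mathcal S$, and iteration gives $(\phi_j^-,\phi_l)\in\delta^p\mathcal S$.

At each fixed $t$, the construction and its time derivatives involve only operators which are bounded in the weighted spaces of Lemma 3.1-iii). Hence the Cauchy data of $\phi_j$ and $\phi_j^-$ at $y_\alpha$ belong to $\delta^4\mathcal S$. They equal those of $\phi_j^0$ up to a *relative* error $\widetilde{\mathcal O}(\delta^3)$. Green's formula on $I$ gives

$$-2\operatorname{Im}z_j=2\sum_\alpha\operatorname{Im}(\bar\phi_j\partial_{\mathbf n}\phi_j)(y_\alpha)+\delta^p\mathcal S=\Gamma_j(1+\widetilde{\mathcal O}(\delta^3)). \tag{4.4}$$

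In particular $\operatorname{Im}z_j\in\delta^4\mathcal S$, and $1_{t>s}g_j$ is tempered.

Modulo $\delta^p\mathcal S$, the operator $\Pi=\sum_j\phi_j(\phi_j^-,\cdot)$ is a projector which commutes with $D-A$. For $E\in J_1$, $E-A+i\Pi$ has a bounded inverse. Given $F\in X$ or $F=\boldsymbol\delta_\alpha$, solve $(D+E-A+i\Pi)u_1=F$ modulo $\delta^p\mathcal S$ by iteration, and put $u=(1-\Pi)u_1$. Then $u$ is smooth in $E$, and $u|_I\in R^\flat(E)F+\mathcal S'$. Set

$$\Psi_E=e^{-iEt}u+\sum_ja_j\phi_j,\qquad a_j(t)=-i\int_{-\infty}^tg_j(t,s)e^{-iEs}(\phi_j^-(s),F)\,ds. \tag{4.5}$$

Then

$$(D-A)\Psi_E=e^{-iEt}(F+\mathsf r)+\sum_ja_j\mathsf r_j,\qquad\mathsf r,\mathsf r_j\in\delta^p\mathcal S,$$

with $\mathsf r$ smooth in $E$. For $\chi\in C_c^\infty(\operatorname{int}J_1)$, define

$$\mathcal R_\chi(t,s)F=\frac1{2\pi}\int\chi(E)e^{iEs}\Psi_E(t)|_I\,dE.$$

Integration by parts in $E$ shows that $\mathcal R_\chi$ is tempered, and that the remainders give kernels which are negligible together with two $t$-derivatives. By Lemma A.1,

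$$\mathcal R_\chi=\mathcal R(\chi(D)+\mathcal E_1)+\mathcal E_2,\qquad\mathcal E_1,\mathcal E_2\text{ negligible and }X\text{-valued}. \tag{4.6}$$

### 4.3 Frequencies away from the resonances

Let $\mathcal K$ be the algebra of kernels $B$ such that

$$\|(\partial_t+\partial_s)^\nu B(t,s)\|=\widetilde{\mathcal O}(M_\nu\langle t-s\rangle^{-5/4})\quad\text{for all }\nu\ge0.$$

Let $\chi$ be smooth and vanish near $J$, with $\chi$ or $1-\chi$ compactly supported. Boundary sources are allowed in the first case. Choose $\chi_1$ of the same type, equal to $1$ near $\operatorname{supp}\chi$, and set

$$\mathcal Q(t,s)=\frac1{2\pi}\int e^{-iE(t-s)}\chi_1(E)R_{U(s)}(E)\,dE,\qquad\mathcal E(t,s)=(U(t)-U(s))\mathcal Q(t,s).$$

By (3.7), $\mathcal Q$ satisfies the estimates of $\mathcal K$ with the exponent $3/2$. Indeed the cutoff removes the poles, and the derivatives of $R$ with respect to $U$ are products of resolvents, which give convolutions of such kernels. Since

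$$\min(M_\nu,|\tau|M_{\nu+1})\le(\delta|\tau|)^{1/4}M_\nu, \tag{4.7}$$

we have $\mathcal E\in\delta^{1/4}\mathcal K$. The resolvent identity between $R_{U(s)}$ and $R_{U(0)}$ gives $\mathcal Q=\mathcal R(\chi_1(D)-\mathcal E)$. Therefore

$$\mathcal R_\chi=\mathcal Q\sum_{\nu=0}^{4p}\mathcal E^\nu\chi(D)\in\mathcal K$$

satisfies (4.6), because $(1-\chi_1)(D)\mathcal E^\nu\chi(D)$ is negligible by Lemma A.2.

Fix $\vartheta\in C_c^\infty(\operatorname{int}J_1;[0,1])$ equal to $1$ near $J$. Add (4.6) for $\chi=\vartheta$ and $\chi=1-\vartheta$, and invert $1+\mathcal E_1$ by a Neumann series. This gives $\mathcal R=\mathcal R_\vartheta+\mathcal R_{1-\vartheta}$ modulo negligible kernels. So $\mathcal R$ is tempered, and $\mathcal R\chi(D)-\mathcal R_\chi$ is negligible for all the above $\chi$. This proves d).

Apply Lemma A.3 to the terms of $\mathcal R_\vartheta$ containing $a_j$. Since $\vartheta(\lambda_j)=1$, we get the decomposition of $\mathsf K$ in c). The comparison with the frozen kernel follows from $\|\mathsf U(t,t-\tau)-e^{-i\tau H_{U(t)}}\|=\widetilde{\mathcal O}(\delta^3\tau^2)$.

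### 4.4 Density and correlations

Split $\mu$ into $\mu_1=\vartheta\mu$ and $\mu_2=(1-\vartheta)\mu$. Let $\chi$ be a compactly supported cutoff of the corresponding type, equal to $1$ on the support of $\mu_i$. The contribution of $\mu_i$ to $\mathsf C$ is the kernel of

$$\sum_\alpha\mathcal G_\alpha\,b_\alpha(D)\,\mathcal G_\alpha^*,\qquad\mathcal G_\alpha=\mathcal R\boldsymbol\delta_\alpha\chi(D).$$

Here $b_\alpha$ is $2k_\alpha f_\alpha1_{E>B_\alpha}$ multiplied by $\vartheta$ or $1-\vartheta$. The kernel of $b_\alpha(D)$ is $\mathcal O(\langle\tau\rangle^{-3/2})$. So $\mathcal R\chi(D)$ can be replaced by $\mathcal R_\chi$ with a negligible error.

For $\mu_2$ the resulting correlation lies in $\mathcal K$. By (4.7) and (3.2), $e^{iEt}\psi\in\tilde\psi+\delta^{1/4}\mathcal S+\mathcal O(\delta^p)$. This settles the contribution of $\mu_2$ to b) and c).

For $\mu_1$, replace $\psi$ by (4.5) with $F=2ik\boldsymbol\delta_\alpha$. Then $u\in\tilde\psi+\mathcal S'$ on $I$, and

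$$\dot a_j=-iz_ja_j+2k\beta_{j\alpha}e^{-iEt},\qquad\beta_{j\alpha}=\phi_j^-(t,y_\alpha)\in\delta^4\mathcal S.$$

If $u_\alpha(t,E)$ lies in $\mathcal S$ together with its $E$-derivatives, then

$$\int a_je^{iEt}\bar u_\alpha\,d\mu_1=\sum_\alpha\int_0^\infty g_j(t,t-\tau)\beta_{j\alpha}(t-\tau)\Big[\frac1{2\pi}\int\vartheta f_\alpha\bar u_\alpha e^{iE\tau}dE\Big]d\tau\in\delta^4\mathcal S. \tag{4.8}$$

Indeed the bracket decays rapidly in $\tau$, and $\partial_t^\nu[g_j(t,t-\tau)]=\widetilde{\mathcal O}(\langle\tau\rangle^\nu M_\nu)$.

The moments $n_{jl}=\int a_j\bar a_l\,d\mu_1$ are therefore bounded solutions of

$$\dot n_{jl}=-i(z_j-\bar z_l)n_{jl}+F_{jl},\qquad F_{jl}\in\delta^4\mathcal S.$$

For $j\ne l$, repeated integration by parts gives $n_{jl}\in\delta^4\mathcal S+\mathcal O(\delta^p)$.

Put $n_j=n_{jj}$. The source $F_{jj}$ is twice the real part of (4.8) with $u_\alpha=2k\beta_{j\alpha}(t)$. The range $\tau>1/\delta$ contributes $\mathcal O(\delta^p)$. For $\tau\le1/\delta$, (3.3) gives

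$$g_j(t,t-\tau)\beta_{j\alpha}(t-\tau)=e^{-i\lambda_j\tau}\phi_j^0(t,y_\alpha)\big(1+\widetilde{\mathcal O}(\delta^3\langle\tau\rangle^2)\big).$$

Fourier inversion yields $F_{jj}=\sum_\alpha\Gamma_{j\alpha}f_\alpha(\lambda_j)+\widetilde{\mathcal O}(\delta^3\Gamma_j)$. With (4.4), this shows that $n_j$ is uniformly bounded and satisfies (4.2). Differentiating the equation for $n_{jj}$ gives $\dot n_j\in\delta^4\mathcal S$, which completes a). Expanding $\int|\Psi_E|^2d\mu_1$ and using (4.8) proves b).

Finally let $t\ge s$. For any amplitude $u_\alpha$ as above,

$$\int u_\alpha(t,E)e^{-iEt}\langle\Psi_E(s)|\,d\mu_1=\widetilde{\mathcal O}(\langle t-s\rangle^{-\nu})\quad\text{for all }\nu.$$

This follows by integration by parts in $E$, since $\Psi_E(s)$ contains only phases $e^{-iEs'}$ with $s'\le s$. The terms with $a_l(s)$ carry an additional factor $\delta^4$. Now insert

$$a_j(t)=g_j(t,s)a_j(s)+2k\int_s^tg_j(t,r)\beta_{j\alpha}(r)e^{-iEr}dr$$

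into $\mathsf C(t,s)$ and apply Lemma A.3 to the integral. Since $\int\bar a_j\Psi_E\,d\mu_1=n_j\Phi_j+\widetilde{\mathcal O}(\delta^3)$, this gives the decomposition in c). The $\mu_1$-part of $\mathsf C^\flat$ equals $\int e^{-iE(t-s)}|u(t)\rangle\langle u(s)|d\mu_1+\widetilde{\mathcal O}(\delta^4)$, which gives the comparison with $\tilde{\mathsf C}$. ∎

## 5 Landau damping of the coherences

### 5.1 The linearized system

Let $U\in\mathcal U$, and let $n\in\mathbb R_+^N$ be bounded with $|n_j-n_l|\ge c_0/2$ for $j\ne l$. Set

$$\omega_{jl}=\lambda_l-\lambda_j,\qquad p_{jl}=G(\Phi_j\Phi_l),\qquad\mathsf C^0(\tau)=\sum_jn_je^{-i\lambda_j\tau}|\Phi_j\rangle\langle\Phi_j|+\tilde{\mathsf C}_U(\tau).$$

For $\tau\ge0$, define the operator $L(\tau)$ on $\mathcal H$ by

$$\langle u,L(\tau)v\rangle=2\operatorname{Re}\operatorname{Tr}\big[u\,\mathsf K_U^\flat(\tau)\,v\,\mathsf C^0(\tau)^*\big],\qquad u,v\text{ real}.$$

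By (3.7), $\|L(\tau)\|\le h^{-C}\langle\tau\rangle^{-3/2}$. The linearization at fixed occupation numbers acts on $Z=(v,(\gamma_{jl})_{j\ne l})$, a potential and a family of coherences:

$$\mathcal TZ=\Big(v-L*v-\sum_{j\ne l}\gamma_{jl}p_{jl}\ ;\ \ (D-\omega_{jl})\gamma_{jl}-(n_j-n_l)\langle p_{jl},v\rangle\Big). \tag{5.1}$$

At a frequency $\omega$ with $\operatorname{Im}\omega\ge0$, elimination of $\gamma$ leaves

$$\mathsf A(\omega)=1-\hat L(\omega)-\sum_{j\ne l}\frac{n_j-n_l}{\omega-\omega_{jl}}|p_{jl}\rangle\langle p_{jl}|,$$

where

$$\hat L(\omega)v=G\int\Big[\bar u\,R^\flat(E+\omega)(vu)+u\,\overline{R^\flat(E-\bar\omega)(\bar vu)}\Big]d\mu^0. \tag{5.2}$$

Under $\mu^0$, the pair $(u,E)$ runs over the well states $(\Phi_j,\lambda_j)$ with weights $n_j$, and over the lead states $(\tilde\psi,E)$ with weight $\mu$.

By (3.6) and the symmetry of $R^\flat$, constants can be subtracted from the potentials in the well terms. Then (2.3) and (3.6) give

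$$\|\hat L(\omega)\|=\mathcal O(h^{1/3}),\qquad\|p_{jl}\|=\mathcal O(h^{1/2})\quad(j\ne l). \tag{5.3}$$

Let $\mathbb D_{jl}$ be disjoint closed upper half-discs of small fixed radius, centered at the $\omega_{jl}$ and contained in $\{c\le|\omega|\le\Lambda_+-\max B_\alpha-c\}$. Outside them, $\mathsf A=1+\mathcal O(h^{1/3})$. In $\mathbb D_{jl}$, let $\mathsf A_{jl}=1+\mathcal O(h^{1/3})$ be $\mathsf A$ without its $(j,l)$ term, and put

$$W=\mathsf A_{jl}^{-1}p_{jl},\qquad\Sigma=\langle p_{jl},W\rangle=\mathcal O(h),\qquad\mathcal D_{jl}=\omega-\omega_{jl}-(n_j-n_l)\Sigma.$$

By Schur's formula, the inverses of $\mathsf A$ and of the symbol $\hat{\mathcal T}$ are bounded there by $C(1+|\mathcal D_{jl}|^{-1})$. The symmetry $\omega\mapsto-\bar\omega$ allows us to assume $j<l$.

### 5.2 The golden rule

**Proposition 5.1.** *For $j<l$ and real $\omega\in\mathbb D_{jl}$,*

$$\operatorname{Im}\Sigma(\omega)\le-h^4\Big(\frac{d_{jl}^2}{(b-a)^2}\,\mathfrak s(\omega)+o(1)\Big),$$

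*where*

$$\mathfrak s(\omega)=\sum_\alpha\frac1{\pi(U(\alpha)-B_\alpha)^2}\int_{B_\alpha}^{\Lambda_+-\omega}\frac{kk'\,\big(f_\alpha(E)-f_\alpha(E+\omega)\big)}{(\varkappa+\varkappa')^4}\,dE\ \ge\ c>0.$$

*Here $k=k_\alpha(E)$, $\varkappa=\sqrt{U(\alpha)-E}$, and primes refer to the energy $E+\omega$.*

**Proof: a)** We first compute $W$ near $\partial I$. Put $\mathsf y=\operatorname{dist}(y,\partial I)$ and $\|v\|_\partial=\sup_Ie^{-\kappa\mathsf y/2}|v|$. The equation $\mathsf A_{jl}W=p_{jl}$ reads $W=G\varrho_1+G\varrho_2$, where $\varrho_2$ is the contribution of the lead states in (5.2).

Since $\|W\|=\mathcal O(h^{1/2})$, we have $|W-W(x_0)|\le Ch|y|^{1/2}$. Then (3.6) gives

$$\varrho_1=\Phi_j\Phi_l+\mathcal O(h^{1/3}e^{-\kappa|y|/2}),\qquad\int\varrho_1\simeq0,\qquad\int y\varrho_1=d_{jl}+o(1).$$

Away from the well, $G\varrho_1$ is thus a dipole potential. The formula $G(x,x')=(x_<-a)(b-x_>)/(b-a)$ gives

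$$G\varrho_1=\mp\frac{h^2d_{jl}}{b-a}\,\mathsf y+o(h^2)\quad\text{in the norm }\|\cdot\|_\partial, \tag{5.4}$$

with the upper sign near $y_a$. On the other hand $|\varrho_2|\le Ch^{-2/3}\|W\|_\partial\,e^{-\kappa\mathsf y/2}$, and $G(x,x_0+hy)\le h\mathsf y$. Hence $\|G\varrho_2\|_\partial\le Ch^{1/3}\|W\|_\partial$, and $W$ itself satisfies (5.4).

**b)** The rank one terms of $\mathsf A_{jl}$ are self-adjoint. So $\operatorname{Im}\Sigma=\operatorname{Im}\langle W,\hat LW\rangle$, that is

$$\operatorname{Im}\Sigma=\int\Big[\operatorname{Im}\langle Wu,R^\flat(E+\omega)Wu\rangle-\operatorname{Im}\langle\overline Wu,R^\flat(E-\omega)\overline Wu\rangle\Big]d\mu^0.$$

All the following statements hold up to exponentially small errors. The first term, which describes absorption, is always nonpositive. For $E+\omega\ge\Lambda$ this follows from (3.1), since the polar part of $R$ is self-adjoint there. For $E+\omega\le\Lambda$ it follows from Lemma 3.1-ii) and (3.1) for $\tilde R$. The second term vanishes for the well states, since $R_D^\flat$ is self-adjoint.

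For an upper bound we may therefore keep only the lead states, and only absorption into energies $E+\omega\le\Lambda_+$. In these terms $R^\flat$ becomes $\tilde R$. For $F$ localized near $y_\alpha$, (3.1) gives

$$\operatorname{Im}\langle F,\tilde R(E')F\rangle\simeq-\frac{1_{E'>B_\alpha}}{4k_\alpha(E')}\Big|\int\tilde\psi_{\alpha,E'}F\Big|^2.$$

Moreover $\tilde\psi_{\alpha,E}/k=2i\tilde R(E)\boldsymbol\delta_\alpha$ tends to $2e^{-\varkappa\mathsf y}/(k+i\varkappa)$, uniformly in $E$ and with exponential domination. By a), both $\int\tilde\psi_{\alpha,E+\omega}W\tilde\psi_{\alpha,E}$ and the same integral with $\overline W$ have modulus

$$h^2kk'\Big(\frac{4|d_{jl}|}{(b-a)(U(\alpha)-B_\alpha)(\varkappa+\varkappa')^2}+o(1)\Big).$$

Use $d\mu=f_\alpha\,dE/(4\pi k)$ and shift $E$ by $\omega$ in the second term. This gives the stated inequality.

**c)** The integrand of $\mathfrak s$ is nonnegative by (H2). If it vanished identically, each monotone function $f_\alpha$ would be constant on $[B_\alpha,\Lambda_+]$, hence zero. So $\mathfrak s>0$, and the lower bound is uniform by compactness. ∎

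**Corollary 5.2.** *Let $j<l$. If $n_j>n_l$, then $|\mathcal D_{jl}|\ge ch^4$ on $\mathbb D_{jl}$. If $n_j<n_l$, then $\mathcal D_{jl}$ has exactly one zero $\omega_*$ in $\mathbb D_{jl}$, and*

$$ch^4\le\operatorname{Im}\omega_*\le Ch,\qquad|\mathcal D_{jl}(\omega)|\ge ch^4|\omega-\omega_*|.$$

**Proof:** On the arc, $\mathcal D_{jl}=\omega-\omega_{jl}+\mathcal O(h)$. On the diameter, $\operatorname{Im}\mathcal D_{jl}$ has the sign of $n_j-n_l$ and modulus at least $ch^4$. The winding number is therefore $0$ in the first case and $1$ in the second. The minimum principle for $\mathcal D_{jl}$, or for $\mathcal D_{jl}/(\omega-\omega_*)$, gives the lower bounds on the modulus.

In the second case, $\omega_*=\omega_{jl}+\mathcal O(h)$. The harmonic function $(n_j-n_l)\operatorname{Im}\Sigma$ is at least $ch^4$ on the diameter and is $\mathcal O(h)$ on the arc. Seen from $\omega_*$, the arc has harmonic measure $\mathcal O(\operatorname{Im}\omega_*)$. Hence

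$$\operatorname{Im}\omega_*=(n_j-n_l)\operatorname{Im}\Sigma(\omega_*)\ge ch^4-Ch\operatorname{Im}\omega_*.\qquad∎$$

### 5.3 Slowly varying coefficients

**Lemma 5.3.** *On $(-\infty,T]$, let $U(t)\in\mathcal U$ and $n(t)$ be as above, with $n_1>\dots>n_N$ and $\|\dot U\|+|\dot n|\le\delta^2$. Let $\mathcal T_t$ be (5.1) with coefficients frozen at time $t$. Every bounded continuous $Z$ with $\gamma\in C^1$ satisfies*

$$\|Z\|_\infty\le h^{-C}\sup_{t\le T}\|(\mathcal T_tZ)(t)\|.$$

**Proof:** Let $Q$ be the supremum on the right. By Corollary 5.2 and the Paley–Wiener theorem, each $\mathcal T_{t_0}$ has a causal inverse on $L^2(dt)$, of norm $\mathcal O(h^{-4})$.

Take $T_0=h^{-C_1}$ and set $\|Z\|_*=\sup_{t_0\le T}\|Z\|_{L^2(t_0-T_0,t_0)}$. Let $\zeta$ increase from $0$ to $1$ on $[t_0-2T_0,t_0-T_0]$, with $\zeta'=\mathcal O(1/T_0)$. The commutator $[\mathcal T_{t_0},\zeta]Z$ vanishes before $t_0-2T_0$. Since $\int\min(1,\tau/T_0)\langle\tau\rangle^{-3/2}d\tau=\mathcal O(T_0^{-1/2})$, its norm in $L^2(-\infty,t_0)$ is at most $h^{-C}T_0^{-1/2}\|Z\|_*$.

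For $|t-t_0|\le2T_0$, Duhamel's formula and (3.7) give

$$\|L_t(\tau)-L_{t_0}(\tau)\|=\widetilde{\mathcal O}\big(\min(\delta^2\langle\tau\rangle,\langle\tau\rangle^{-3/2})\big).$$

So $\mathcal T_t-\mathcal T_{t_0}=\mathcal O(\delta^{1/3})$ on $L^\infty$. Applying the causal inverse to $\mathcal T_{t_0}(\zeta Z)$, we get

$$\|Z\|_*\le h^{-C}\Big(T_0^{1/2}\big(Q+\delta^{1/3}\|Z\|_\infty\big)+T_0^{-1/2}\|Z\|_*\Big),$$

with $C$ independent of $C_1$. The last term is absorbed when $C_1$ is large.

Finally $\|Z\|_\infty\le h^{-C}(\|Z\|_*+Q)$. For $\gamma$ this follows from its differential equation. For $v$ it follows from the first component of (5.1), after splitting the convolution into unit intervals. The remaining term $\delta^{1/3}\|Z\|_\infty$ is then absorbed too. ∎

## 6 Nonlinear adiabatic evolution

**Theorem 6.1.** *Assume (H1)(H2)(H3) and fix $c_0,\tau_0>0$. There exist $c,C,h_0>0$ with the following property. Let*

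$$0<h<h_0,\qquad0<\varepsilon\le e^{-\tau_0/h},\qquad\sup_t\|\eta(t)\|\le e^{-C/h},$$

*and let $T>0$ be arbitrary. Suppose that a solution of (2.1) is admissible on $[0,T]$ and satisfies there*

$$q_j(t)-q_{j+1}(t)\ge c_0,\qquad1\le j<N. \tag{6.1}$$

*Then there is $n\in C^1([0,T];\mathbb R_+^N)$ such that, on $[0,T]$,*

$$|q(t)-n(t)|+\|U(t)-U^h(\varepsilon t,n(t))\|_{H^1}+\Big\|\varrho(t)-\sum_jn_j\Phi_j^2-\tilde\varrho\Big\|_{L^1}\le e^{-c/h}, \tag{6.2}$$

$$\Big|\dot n_j-\sum_\alpha\Gamma_{j\alpha}\big(f_\alpha(\lambda_j)-n_j\big)\Big|\le e^{-c/h}\,\Gamma_j,\qquad j=1,\dots,N. \tag{6.3}$$

*Here $\Phi_j,\tilde\varrho,\lambda_j,\Gamma_{j\alpha}$ are evaluated at the potential $U^h(\varepsilon t,n(t))$ defined by (3.5).*

**Proof:** Take $4\kappa_1=\min(\kappa_0,\tau_0)$, so that $\varepsilon\le\delta^4$. The finitely many factors $e^{C/h}$ which occur below do not depend on $m$. Fix $m$ so large that $e^{C/h}\delta^m\le1$ for all of them, and assume $\|\eta\|\le\delta^{m+2}$.

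Put $\mathcal V=U-V(\varepsilon t)\in\mathcal H$. For $T'\le T$, say that $\mathsf B(T',\theta)$ holds if there is a real $Y\in C^m((-\infty,T'];\mathcal H)$ with

$$\|\partial_t^\nu Y\|_\infty\le\theta M_\nu\quad(1\le\nu\le m),\qquad\|\mathcal V-Y\|_\infty\le\theta\delta^{m+1}.$$

Clearly $\mathsf B(0,\frac12)$ holds. Extending $Y$ by its Taylor polynomial shows that $\mathsf B(T',\frac12)$ implies $\mathsf B(\min(T'+t_1,T),1)$. The step $t_1>0$ does not depend on $T'$, since $\mathcal V$ is uniformly continuous on $[0,T]$. We prove that $\mathsf B(T',1)$ implies $\mathsf B(T',\frac12)$, which then gives $\mathsf B(T,1)$.

**a) Smoothing.** Assume $\mathsf B(T',1)$. For $t>T'$, replace $\mathcal V$ and $Y$ by the Taylor polynomial of $Y$ at $T'$, with its nonconstant terms cut off on the scale $\delta^{-2}$. Bring the argument of $V$ smoothly to rest on the same scale. The bounds in $\mathsf B$ persist up to constants, and the external potential has derivatives $\mathcal O(\delta M_\nu)$ for $\nu\ge1$. By causality, nothing changes for $t\le T'$.

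Let $S$ be the convolution with $\delta\theta_0(\delta t)$, where $\theta_0\in C_c^\infty((0,1);\mathbb R)$ has integral $1$ and vanishing moments of orders $1,\dots,m$. Set $v=\mathcal V-S\mathcal V$. Since $\delta^{-m}M_m=\delta^{m+1}$ and $\delta^{\nu+m+1}\le M_\nu$,

$$\|v\|_\infty\le C\delta^{m+1},\qquad\|\partial_t^\nu S\mathcal V\|_\infty\le C_\nu M_\nu\quad\text{for all }\nu.$$

The potential $U_s=V+S\mathcal V$ belongs to $\mathcal S$ and is constant for $t\le0$. It stays within $\mathcal O(\delta)$ of admissible values, hence in $\mathcal U$. Apply Proposition 4.1 to $U_s$ with $p=m+2$.

By part d), the Dyson series in $v$ converges uniformly in time. For $t\le T'$ it gives

$$\mathcal V=\mathcal N(U_s)+\mathcal Lv+\mathcal O(\delta^{m+2}),\qquad\langle u,\mathcal Lv(t)\rangle=2\operatorname{Re}\int_0^t\operatorname{Tr}\big[u\,\mathsf K(t,s)v(s)\mathsf C(t,s)^*\big]ds \tag{6.4}$$

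for real $u\in\mathcal H$. With part c) at $s=t$, it also gives $q_j=n_j+\widetilde{\mathcal O}(\delta^{1/4})$. Hence $n_j-n_{j+1}\ge c_0/2$.

**b) Decomposition of the linear term.** Insert Proposition 4.1-c) into (6.4). The products of two resonant terms add up to $\sum_{j,l}\gamma_{jl}G(\bar\phi_j\phi_l)$, where

$$\gamma_{jl}=c_{jl}+\overline{c_{lj}},\qquad c_{jl}(t)=-i\int_0^t(g_l\bar g_j)(t,s)\langle\xi_l^{\mathsf K},v\xi_j^{\mathsf C}\rangle(s)\,ds.$$

Thus $|\gamma_{jl}|\le e^{C/h}\delta^{m+1}\le\delta$, and

$$(D-z_l+\bar z_j)\gamma_{jl}=(n_j-n_l)\langle p_{jl},v\rangle+\widetilde{\mathcal O}(\delta^3)\|v\|. \tag{6.5}$$

With $\tau=t-s$, the other products form a kernel of size $\widetilde{\mathcal O}(\langle\tau\rangle^{-5/4})$. Since $\Phi_j\tilde\psi\simeq0$, this kernel equals $L_t(\tau)+\widetilde{\mathcal O}(\delta^{1/4})$ for $\tau\le1/\delta$. It therefore differs from $L_t$ by $\widetilde{\mathcal O}(\delta^{1/20})$ in $L^1(d\tau)$.

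**c) The slow terms.** Put $\mathcal V_d=\sum_j\gamma_{jj}G|\phi_j|^2$. For $j=l$, the main term on the right of (6.5) vanishes. So on any interval of length $1/\delta$,

$$\gamma_{jj}(t)=\gamma_{jj}(t_0)\exp\Big(2\int_{t_0}^t\operatorname{Im}z_j\Big)+\widetilde{\mathcal O}(\delta^{m+3}).$$

On such an interval, $\mathcal V_d\in\delta\mathcal S+\widetilde{\mathcal O}(\delta^{m+3})$. It follows that

$$S\mathcal V_d\in\delta\mathcal S,\qquad(1-S)\mathcal V_d=\widetilde{\mathcal O}(\delta^{m+2}).$$

By Proposition 4.1-b), $\mathcal N(U_s)\in\mathcal M(U_s,n)+\delta^{1/4}\mathcal S+\mathcal O(\delta^{m+2})$. The chain rule, (4.1), $\dot n\in\delta^4\mathcal S$ and Lemma 3.2 give, for $\nu\ge1$,

$$\partial_t^\nu\mathcal M(U_s,n)=d_U\mathcal M\,\partial_t^\nu S\mathcal V+\widetilde{\mathcal O}(\delta M_\nu)=\mathcal O(hM_\nu).$$

Altogether

$$\mathcal N(U_s)+\mathcal V_d=Y_1+\widetilde{\mathcal O}(\delta^{m+2}),\qquad\|\partial_t^\nu Y_1\|_\infty\le ChM_\nu\quad(1\le\nu\le m). \tag{6.6}$$

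**d) The fast terms.** Put $F=Y_1-S\mathcal V$, $Z=(v,(\gamma_{jl})_{j\ne l})$ and $\Theta=\|F\|_\infty+\delta^{m+1}$. All norms are taken on $(-\infty,T']$ and are finite. By (6.4), (6.5) and (6.6),

$$(\mathcal T_tZ)(t)=(F(t),0)+\widetilde{\mathcal O}(\delta^{1/20})\big(\|Z\|_\infty+\delta^{m+1}\big).$$

Since $\|\partial_t^mF\|_\infty\le C\delta^{2m+1}$, the Landau–Kolmogorov inequality gives $\|\dot F\|_\infty\le C\delta\Theta$.

Consider the quasi-static solution $Z_0(t)=\hat{\mathcal T}_t(0)^{-1}(F(t),0)$. By (5.3), its first component is $F+\mathcal O(h^{1/3}\Theta)$. The symbol $\hat{\mathcal T}_t(0)$ involves only energies below $\Lambda$, so it depends smoothly on $(U_s,n)$ by Lemma 3.1. Hence $\|Z_0\|_\infty\le C\Theta$ and $\|\dot Z_0\|_\infty\le C\delta\Theta$. The decay of $L_t$ then gives

$$(\mathcal T_tZ_0)(t)=(F(t),0)+\widetilde{\mathcal O}(\delta^{1/2}\Theta).$$

Apply Lemma 5.3 to $Z-Z_0$ and absorb the term in $\|Z-Z_0\|_\infty$. We get $\|Z-Z_0\|_\infty=\widetilde{\mathcal O}(\delta^{1/20}\Theta)$, and therefore

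$$\|v-F\|_\infty\le Ch^{1/3}\big(\|F\|_\infty+\delta^{m+1}\big).$$

Since $\|v\|_\infty\le C\delta^{m+1}$, it follows that

$$\|\mathcal V-Y_1\|_\infty=\|v-F\|_\infty\le Ch^{1/3}\delta^{m+1}.$$

With (6.6), this is $\mathsf B(T',\frac12)$ for small $h$. No constant depends on $T'$ or $T$.

**e) Conclusion.** Use step a) with $T'=T$. It gives $q=n+\widetilde{\mathcal O}(\delta^{1/4})$, the expansion of $\varrho$, and

$$U=V(\varepsilon t)+\mathcal M(U,n)+\widetilde{\mathcal O}(\delta^{1/4}).$$

By the contraction property in Lemma 3.2, both $U$ and $U_s$ equal $U^h(\varepsilon t,n)+\widetilde{\mathcal O}(\delta^{1/4})$. This proves (6.2). By (3.3), replacing $U_s$ with $U^h$ multiplies each partial width by $1+\widetilde{\mathcal O}(\delta^{1/4})$. So (4.2) gives (6.3). ∎

The hypotheses on the solution can be propagated by the reduced system itself. Here is a sufficient condition on the data.

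**Corollary 6.2.** *Let $\mathsf I_1,\dots,\mathsf I_N\subset(0,\infty)$ be compact intervals with $\min\mathsf I_j>\max\mathsf I_{j+1}$. Fix $c_1>0$, and let a prime denote an interval shortened by $c_1$ at both ends. For $s\ge0$ and $n\in\prod\mathsf I_j$, compute $E_j=e_j+U^0(s,n)(x_0)$ and the actions $S_{j\alpha}$ of $U^0(s,n)$ at the energy $E_j$. Assume that $E_j\in J'$, and that*

$$f_\alpha(E_j)\in\mathsf I_j'\quad\text{whenever}\quad S_{j\alpha}\le\min(S_{ja},S_{jb})+c_1.$$

*If $q(0)\in\prod\mathsf I_j'$ and the initial steady state is admissible, then for $h,\varepsilon,\eta$ as in Theorem 6.1 the solution is global, and (6.2)(6.3) hold for every $T$.*

**Proof:** Take $c_0$ small. Apply the theorem on an interval where the solution is admissible and $q\in\prod\mathsf I_j$. By (3.3), the average $\sum_\alpha\Gamma_{j\alpha}f_\alpha(\lambda_j)/\Gamma_j$ lies within $o(1)$ of $\mathsf I_j'$. So (6.3) keeps $n_j$ at distance at least $c_1/2$ from the ends of $\mathsf I_j$. By (6.2), $U$ remains bounded and all the hypotheses hold with strict inequalities, because the bound on $\int\tilde\varrho$ does not depend on $c_0$. A continuity argument concludes. ∎

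For example, let $V(s)$ stay close to an affine function of small nonzero slope, with the levels in the interior of $J$. Let $x_0$ be closer to $a$ than to $b$. Take $f_b=0$ and $f_a=\beta f$, with $f$ strictly decreasing on $J$ and $\beta>0$ small and fixed. The corollary then applies. This device is far from equilibrium, and its $N$ relaxation times are exponentially separated.

## 7 Instability of inverted populations

**Theorem 7.1.** *Assume (H1)(H2)(H3), with $V$ independent of time. Let $U_*$ be an admissible steady state such that $|q_j-q_l|\ge c_0$ for $j\ne l$, and $q_j<q_l$ for at least one pair $j<l$. There is a constant $C$ with the following property. For every $M\ge1$ and $h<h_0(M)$, there exist a time $T\le CMh^{-5}$, an index $l$ and a perturbation $\eta$ with $\sup\|\eta\|\le e^{-M/h}$, such that the solution of (2.1) issued from $U_*$ satisfies*

$$q_l(T)\le q_l(0)-h^C,\qquad\sup_{[0,T]}\|U-U_*\|=o(1).$$

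On such a time interval, (6.2) and (6.3) would allow only an exponentially small change of $q_l$.

**Proof: a) A growing mode.** Apply Proposition 4.1 to the constant potential $U_*$. The exact linear response $\mathcal L$ is a convolution with a bounded kernel. By part c) of that proposition,

$$1-\hat{\mathcal L}(\omega)=\mathsf A(\omega)+\widetilde{\mathcal O}(\delta^{1/4})\qquad\text{for }\operatorname{Im}\omega\ge h^5.$$

Among the zeros given by Corollary 5.2, choose one with the largest imaginary part, and let $j<l$ be its pair. Include the exponentially small error in $\mathsf A_{jl}$ and apply Rouché's theorem to $\mathcal D_{jl}$. We obtain $\omega=\omega_{jl}+\mathcal O(h)$ and $W=\mathcal O(h^{1/2})$ such that

$$(1-\hat{\mathcal L}(\omega))W=0,\qquad\langle p_{jl},W\rangle=\frac{\omega-\omega_{jl}}{n_j-n_l},\qquad\mathsf g:=\operatorname{Im}\omega\ge ch^4. \tag{7.1}$$

Moreover $\|(1-\hat{\mathcal L}(\omega'))^{-1}\|\le Ch^{-8}$ for $\operatorname{Im}\omega'\ge3\mathsf g/2$.

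**b) A growing solution.** We use the classical argument based on a dominant mode (see [GS]). Let $v$ be integrable at $-\infty$. By unitarity and the bound on the charge, the Dyson series gives

$$\mathcal N(U_*+v)=\mathcal N(U_*)+\mathcal Lv+\mathcal N_2(v),\qquad\|\mathcal N_2(v)(t)\|\le C\Big(\int_{-\infty}^t\|v\|\Big)^2,$$

with the corresponding Lipschitz bound, as long as the integral is at most $1$. We look for

$$v=\mathsf a\operatorname{Re}(e^{-i\omega t}W)+v_1,\qquad v_1=(1-\mathcal L)^{-1}\mathcal N_2(v),$$

with $v_1\in e^{3\mathsf gt/2}L^2(\mathbb R_-;\mathcal H)$. By Plancherel's theorem, the last expression has norm at most $h^{-C}(\mathsf a+\|v_1\|)^2$ in this space. For $\mathsf a=h^{C_2}$ with $C_2$ large, the contraction principle gives a solution. The equation then shows that $v_1$ is continuous, with $\|v_1(t)\|\le h^{-C}\mathsf a^2e^{3\mathsf gt/2}$.

Take $T=(M+1)/(h\mathsf g)$ and $v_T(t)=\zeta(t)v(t-T)$, where $\zeta=0$ for $t\le0$ and $\zeta=1$ for $t\ge1$. Then $U=U_*+v_T$ solves (2.1) up to time $T$, with

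$$\eta=v_T-\mathcal N(U_*+v_T)+\mathcal N(U_*).$$

Comparison with the exact solution $v(\cdot-T)$ gives $\|\eta\|\le h^{-C}e^{-\mathsf gT}\le e^{-M/h}$.

**c) Transfer of population.** Let $\Phi$ be the $l$-th Dirichlet eigenfunction of $U(T)$. The other frozen quantities refer to $U_*$, so $\|\Phi-\Phi_l\|=\mathcal O(h^{1/2}\mathsf a)$. If $\psi_*$ denotes the stationary wave,

$$\langle\Phi,\psi(T)\rangle=\langle\Phi,\psi_*(T)\rangle-i\int_0^T\langle\mathsf U(s,T)\Phi,v_T(s)\psi_*(s)\rangle ds.$$

So $q_l(T)$ depends on the stationary waves only through their correlation on $[0,T]^2$. This correlation can be replaced by $\mathsf C^0$ with an exponentially small error.

The lead states contribute $\mathcal O(h^{-C}\mathsf a^4)$, because $\Phi_l\tilde\psi\simeq0$. The functions $e^{-i\lambda_rt}\Phi_r$, cut off near $\partial I$, solve the unperturbed equation up to exponentially small terms. Hence

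$$q_l(T)=\sum_{r=1}^Nn_r|A_r|^2+\mathcal O(h^{-C}\mathsf a^4),\qquad A_r=\langle\Phi,\mathsf U(T,0)\Phi_r\rangle,\qquad\sum_r|A_r|^2\le1.$$

For $r\ne l$ and $C_2$ large, first order perturbation theory gives

$$|A_r|=\Big|\int_0^Te^{i\omega_{rl}s}\langle p_{rl},v_T(s)\rangle ds\Big|+o(\mathsf a).$$

For $r\ne j$ the integral is nonresonant by (H3), and is $\mathcal O(h\mathsf a)$. For $r=j$, (7.1) gives $|A_j|=\mathsf a/(2(n_l-n_j))+o(\mathsf a)$. Therefore

$$q_l(T)-n_l\le\sum_{r\ne l}(n_r-n_l)|A_r|^2+o(\mathsf a^2)=-\frac{\mathsf a^2(1+o(1))}{4(n_l-n_j)}.$$

Since $q_l(0)-n_l$ is exponentially small, the theorem follows. ∎

**Remark 7.2.** Inverted steady states do occur with monotone reservoirs. Take $N=2$ and $V$ affine and increasing, with both levels in the interior of $J$. The ratio

$$\int_a^{x_0}\sqrt{V-E}\,dx\ \Big/\int_{x_0}^b\sqrt{V-E}\,dx$$

decreases strictly with $E$. Choose $b$ so that it equals $1$ between the two levels. Take $f_b=0$ and $f_a=\beta f$, with $f>0$ below $\Lambda_+$ and $\beta$ small and fixed.

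Every steady potential is then $\mathcal O(\beta)$-close to $V$ in $W^{1,\infty}$. It satisfies (2.2), $S_{1b}<S_{1a}$ and $S_{2a}<S_{2b}$. By (4.2), $q_1=o(1)$ and $q_2=f_a(\lambda_2)+o(1)$. So Theorem 7.1 applies.

## Appendix A. Time-dependent kernels

The setting is that of Section 4. Let $\mathcal R_0=R_{U(0)}(D)$. By (3.3) and (3.7), it is a causal convolution with a tempered kernel, and so is $\mathcal R_0\boldsymbol\delta_\alpha(D+i)^{-2}$. Thus $\mathcal R_0$ acts on bounded $X$-valued sources, and on boundary sources with two bounded derivatives. The Duhamel equations

$$\mathcal R=\mathcal R_0+\mathcal R_0(U-U(0))\mathcal R=\mathcal R_0+\mathcal R(U-U(0))\mathcal R_0 \tag{A.1}$$

are of Volterra type on $t\ge0$, and define $\mathcal R$ on the same sources.

**Lemma A.1.** *Let $\Psi$ be continuous in $y$. Assume that it is bounded in $\mathcal Z$, together with two piecewise $y$-derivatives and all their $t$-derivatives. Suppose $(D-A)\Psi=F+\mathsf r$, where $F$ is a source on $\bar I$ and $\mathsf r$ is $\mathcal Z$-valued. Then*

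$$\Psi|_I=\mathcal R\Big(F+\mathsf r|_I+\sum_\alpha(\mathsf b_\alpha*\mathsf r)\boldsymbol\delta_\alpha\Big),\qquad\|\mathsf b_\alpha(\tau)\|_{\mathcal Z\to\mathbb C}\le C1_{\tau>0}\,\tau^{-3/4}\langle\tau\rangle^{-3/4}.$$

*A remainder kernel which is negligible together with two $t$-derivatives produces errors of the form (4.6).*

**Proof:** In the lead $\alpha$, with $\mathsf y=|y-y_\alpha|$, the equation is the heat equation $i(\partial_t+iB_\alpha-\partial_{\mathsf y}^2)\Psi=\mathsf r$. The multiplier $\exp(ie^{i\pi/4}k_\alpha(D)\mathsf y)$ is the convolution with

$$\mathsf p_{\mathsf y}(\tau)=1_{\tau>0}\,e^{-iB_\alpha\tau}\frac{\mathsf y}{\sqrt{4\pi\tau^3}}e^{-\mathsf y^2/4\tau}.$$

Apply it to the equation and integrate twice by parts in $\mathsf y$. This gives

$$\big(e^{-i\pi/4}\partial_{\mathsf y}\Psi-ik_\alpha(D)\Psi\big)\big|_{\mathsf y=0}=-e^{i\pi/4}\int_0^\infty\mathsf p_{\mathsf y}*\mathsf r(\cdot,\mathsf y)\,d\mathsf y=:-\mathsf b_\alpha*\mathsf r.$$

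The bound on $\mathsf b_\alpha$ is the bound on $\|e^{-\kappa\mathsf y}\mathsf p_{\mathsf y}(\tau)\|_{L^2(d\mathsf y)}$. Thus $\mathcal P(\Psi|_I)$ is the stated source.

The identity $\mathcal R_0P_{U(0)}(D)=1$ holds on smooth bounded functions, since both factors have integrable kernels after division by powers of $D+i$. Applying $\mathcal R_0$ shows that $\Psi|_I$ solves the first equation of (A.1). The last assertion follows from the second equation of (A.1), used for the boundary sources. ∎

**Lemma A.2.** *Let $B\in\mathcal K$. Let $\chi\in C_c^\infty$ and $\chi'\in\mathbb C+C_c^\infty$ have disjoint supports. Then $\chi(D)B\chi'(D)$ and $\chi'(D)B\chi(D)$ are negligible.*

**Proof:** Let $T_r$ be the translation by $r$, and write

$$\chi(D)B=\int\check\chi(r)\,(T_rBT_{-r})\,T_r\,dr.$$

Expand the kernel $B(t-r,s-r)$ of $T_rBT_{-r}$ by Taylor's formula in $r$. Each polynomial term ends with a factor $(\partial^\nu\chi)(D)$, which annihilates $\chi'(D)$. The remainder of order $\nu$ is $\widetilde{\mathcal O}(M_\nu\langle t-s\rangle^{-5/4})$. The other product is treated by taking adjoints. ∎

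**Lemma A.3.** *Suppose $\|b(r,s)\|=\widetilde{\mathcal O}(\beta\langle r-s\rangle^{-\nu})$ for all $\nu$. Then, for $t\ge s$,*

$$\int_{-\infty}^tg_j(t,r)b(r,s)\,dr=g_j(t,s)b^\sharp(s)+\widetilde{\mathcal O}(\beta\langle t-s\rangle^{-2}),$$

*where $b^\sharp(s)=\int e^{i\lambda_j(s)(r-s)}b(r,s)\,dr+\widetilde{\mathcal O}(\beta\delta^3)$.*

**Proof:** Set $b^\sharp(s)=\int_{|r-s|\le1/\delta}g_j(s,r)b(r,s)\,dr$. In this range,

$$g_j(s,r)=e^{i\lambda_j(s)(r-s)}+\widetilde{\mathcal O}(\delta^3\langle r-s\rangle^2),$$

which gives the expansion of $b^\sharp$. The part $r>t$ of this integral decays rapidly in $t-s$. For $|r-s|>1/\delta$, we have $\|b\|\le\beta\delta^p\langle r-s\rangle^{-2}$ with $p$ arbitrary, and $|g_j(t,r)|\le e^{C/h}\langle t-r\rangle^{-2}$ for $r\le t$. The convolution of these two bounds has the required size. ∎
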